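\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dmst}{D_{\mathrm{MST}}}
\newcommand{\dthr}{D_{\mathrm{thr}}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\showresult}[3]{\medskip\noindent\textbf{#1 (#2).} \emph{#3}\medskip}

\title{\bf Minimum Spanning Trees as Fast as Connectivity in Low-Space MPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
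\maketitle

\begin{abstract}
We study the exact minimum spanning tree (MST) problem in the Massively Parallel Computation (MPC) model, with $O(n^\delta)$ words per machine and linear global memory. In this regime the connected components of a graph of diameter $D$ can be found in $O(\log D+\log\log n)$ rounds. For MST the best bound has been $O(\log n)$, even when the tree has small diameter $\dmst$. Coy, Czumaj, Mishra and Mukherjee showed that a \emph{given} tree of diameter $D_T$ can be verified in $O(\log D_T)$ rounds. They asked whether an MST can be \emph{found} in $O(\log\dmst)$ rounds or, failing that, in $O(\log\dmst+\log\log n)$ rounds.

We give a deterministic algorithm that achieves the second bound. It allows equal weights and needs no knowledge of the diameter. Moreover, $\dmst$ can be replaced by the largest diameter of a component of a weight-threshold subgraph, which is never larger and can be far smaller. The number of rounds is $O(\log\dmst)$ whenever $\dmst\ge\log^{\Omega(1)}n$ or the graph has $n^{1+\Omega(1)}$ edges, and we prove a matching lower bound for every diameter from $\log^2 n$ to $n$ under the 1-vs-2-cycle conjecture. As a special case we find a spanning forest in $O(\log D+\log\log n)$ rounds, where earlier bounds had the product of these two terms.
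\end{abstract}

\section{Introduction}

The \emph{Massively Parallel Computation} (MPC) model \cite{KSV10,GSZ11} is the usual abstraction of systems such as MapReduce and Spark. The input is spread over a number of machines, which work in synchronous rounds. In a round, a machine computes on the data it holds, and then sends and receives messages whose total size is bounded by its \emph{local memory}. The sum of the local memories is the \emph{global memory}. The aim is to use few rounds.

Our input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and weights $w:E\to\mathbb N$. A word has $\Theta(\log n)$ bits, and identifiers and weights take $O(1)$ words. Throughout the paper the local memory is $\Theta(n^\delta)$ words, for an arbitrary constant $\delta\in(0,1)$. The global memory is $O(M)$ words, where $M$ is a parameter with $m+2n\le M\le n^2$. The case of main interest is \emph{linear} global memory, $M=m+2n$.

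In this setting, connectivity can be solved in $O(\log D+\log\log_{M/n}n)$ rounds, where $D$ is the largest diameter of a component \cite{ASSWZ18,BDELM19,CC23}. The minimum spanning tree (MST) problem has lagged behind. Let $\dmst$ be the least value, over all minimum spanning forests of $G$, of the largest diameter of a tree in the forest. With polynomially more than linear global memory, $O(\log\dmst)$ rounds suffice \cite{ASSWZ18,CC23}. With linear global memory, the best known bound is the $O(\log n)$ inherited from PRAM algorithms. Coy, Czumaj, Mishra and Mukherjee \cite{CCMM24} single out this gap as a major open problem, and propose $O(\log\dmst)$ or $O(\log\dmst+\log\log n)$ as the target. Their own results concern a tree $T$ that is supplied with the input. They verify whether $T$ is an MST, and compute the sensitivities of all edges, in $O(\log D_T)$ rounds with high probability, where $D_T$ is the diameter of $T$.

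In this paper we construct the tree. Our bounds are in terms of the following parameter.

\begin{definition}[Threshold Diameter]
For an integer $\tau$, the \emph{threshold graph} $G_{\le\tau}$ consists of all vertices of $G$ and the edges of weight at most $\tau$. The \emph{threshold diameter} $\dthr$ of $G$ is the largest diameter, counted in edges, of a component of any threshold graph.
\end{definition}

We always have $\dthr\le\dmst$, and there are graphs with $\dthr\le3$ and $\dmst=n-1$ (Observation~\ref{obs:thr}).

\subsection{Our Results}

Our main result is that a minimum spanning forest can be found within the bound known for connectivity.\footnote{Logarithms are binary unless a base is shown. Inside $O(\cdot)$, every logarithm is taken to be at least $1$.}

\showresult{Theorem~\ref{thm:mst}}{MST Algorithm}{A minimum spanning forest of $G$ can be computed deterministically in
\[O(\log\dthr+\log\log_{M/n}n)\]
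rounds, with local memory $O(n^\delta)$ and global memory $O(M)$. In particular, $O(\log\dmst+\log\log n)$ rounds suffice with global memory $O(m+n)$. The algorithm is not given $\dthr$ or $\dmst$.}

This attains the second target of \cite{CCMM24}. It also attains the first whenever $\dmst\ge\log^{\Omega(1)}n$ or $m\ge n^{1+\Omega(1)}$. The former condition holds, for example, in every connected graph of maximum degree at most $2^{(\log n)^{0.99}}$. When all weights are equal we have $\dthr=D$, so the theorem gives a spanning forest in $O(\log D+\log\log_{M/n}n)$ rounds.

The dependence on the diameter is conditionally optimal.

\showresult{Theorem~\ref{thm:lb}}{MST Lower Bound}{Let $\log^2n\le D(n)\le n$. Under the 1-vs-2-cycle conjecture, no algorithm with local memory $O(n^\delta)$ and polynomial global memory finds the MST of all graphs with $\dmst\le D(n)$ in $o(\log D(n))$ rounds.}

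Section~\ref{sec:more} has two further results. For distinct weights we give an $O(\dmst)$-round algorithm, with no dependence on $n$; even this bound is raised as a question in \cite{CCMM24}. We also show that a tree $T$ can be verified deterministically in $O(\min\{\log D_T,\ \log\dthr+\log\log n\})$ rounds.

We do not obtain $O(\log\dmst)$ rounds on sparse graphs with $\dmst=(\log n)^{o(1)}$. Such an algorithm would count the components of any graph of diameter $D$ in $O(\log D)$ rounds with linear global memory, and to our knowledge that problem is still open (see \cite{BLMOU23}).

\subsection{Technical Challenges and Contributions}

A minimum spanning forest is governed by the components of the threshold graphs. There can be $m$ different threshold graphs, while we have room for only a constant number of copies of $G$. Our plan is to carry out a single computation on a weighted graph which, seen at any one threshold, behaves like a fast connectivity algorithm.

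From the connectivity algorithm of Behnezhad et al.\ \cite{BDELM19} we take \emph{levels} with doubly exponentially growing memory budgets. In that algorithm, a vertex with few neighbors on its own level shortcuts paths through itself. A vertex with many such neighbors has one of them promoted, and a vertex with a higher neighbor is contracted into it. Weights cause three difficulties.

First, a vertex should be contracted at some thresholds and not at others. We give each vertex $v$ one parent and one \emph{contraction threshold} $t(v)$, and we hand to the parent only the edges of weight at least $t(v)$. The lighter edges must stay at $v$, but at high thresholds they are also needed at the parent. Duplicating all of them would exhaust the memory. We show that it is enough to duplicate those that join $v$ to its own level, and these fit in the budget of $v$. A potential argument then shows that paths shrink geometrically at every threshold (Section~\ref{sec:short}).

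Second, all thresholds share the same levels. A promotion needed at one threshold can therefore disturb a component that was already finished at another. We prove that such disturbances die out one level at a time: after $O(\log\dthr)$ iterations, each further level becomes stable within a constant number of iterations (Section~\ref{sec:settle}).

Third, ties between weights cannot be broken arbitrarily, since this can turn a shallow MST into a Hamiltonian path. We therefore need a spanning forest algorithm as fast as connectivity. We obtain one by running our computation backwards while maintaining a height for each vertex (Section~\ref{sec:sf}).

\subsection{Related Work}

With linear or superlinear local memory, an MST can be found in $O(1)$ rounds \cite{LMSV11,JN18,Now21}. For sublinear local memory, Andoni et al.\ \cite{ASSWZ18} solved connectivity in $O(\log D\cdot\log\log_{M/n}n)$ rounds, and introduced the doubly exponential growth of budgets. Behnezhad et al.\ \cite{BDELM19} turned the product into a sum. Liu, Tarjan and Zhong \cite{LTZ20} did the same on a PRAM, and both papers track a path with a potential function. Coy and Czumaj \cite{CC23} removed the randomness, and Fischer, Giliberti and Grunau \cite{FGG22} gave a derandomization with much less computation. Our Lemmas~\ref{lem:reduce} and~\ref{lem:hit} are versions of the tools in these last two papers. For spanning forest, the bounds stated in \cite{ASSWZ18,LTZ20,CC23} remain $O(\log D\cdot\log\log_{M/n}n)$. When the input is itself a forest, connectivity and many dynamic programs take $O(\log D)$ rounds \cite{BLMOU23,GLM23}.

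The MST algorithm of \cite{ASSWZ18,CC23} also works through threshold connectivity, but it runs a separate instance for each of many thresholds, which is why it needs extra memory. In metric spaces, approximate MSTs can be found much faster than in $\log n$ rounds \cite{ABJ25,OS26}; those results do not give exact trees in general graphs.

Two older ideas have echoes in our algorithm. Working with only the few lightest edges of a vertex, and overlapping phases of growing size, are features of the $O(\log^{3/2}n)$-time and $O(\log n)$-time PRAM algorithms of Johnson and Metaxas \cite{JM95} and of Chong, Han and Lam \cite{CHL01}. Cutting off the list of a vertex at its first neighbor of higher level resembles the bunches and pivots of Thorup and Zwick \cite{TZ05}.

\section{Preliminaries and Tools}

We assume that $n$ exceeds a sufficiently large constant. Intermediate graphs may have parallel edges, and loops are always discarded.

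Sorting and prefix sums on polynomially many records can be done deterministically in $O(1)$ rounds with linear memory \cite{GSZ11}. We use their standard consequences without further comment: ranking and aggregating records within groups that share a key, looking up values by key, making a prescribed number of copies of each record, and forming all pairs within each group. Each takes $O(1)$ rounds and memory linear in its input and output. A group need not fit on one machine.

We recall the characterization behind Kruskal's algorithm:
\begin{equation}\label{eq:kruskal}
\text{a spanning forest $F$ is minimum}\iff\text{$F_{\le\tau}$ and $G_{\le\tau}$ have the same components for all $\tau$.}
\end{equation}

\begin{observation}\label{obs:thr}
Every graph has $\dthr\le\dmst$. There are graphs with $\dthr\le3$ and $\dmst=n-1$.
\end{observation}
\begin{proof}
By \eqref{eq:kruskal}, each component of $G_{\le\tau}$ is spanned by a subtree of any given minimum spanning forest. For the example, take a path $v_1\dots v_n$ with $w(v_iv_{i+1})=2i$, and for $i\ge2$ add the edge $v_1v_{i+1}$ with weight $2i+1$. The path is the unique MST. In every threshold graph, all non-isolated vertices other than $v_1$, with at most one exception, are adjacent to $v_1$. The exception is at distance $2$ from $v_1$.
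\end{proof}

\subsection{Reducing the Number of Vertices}

Put
\[
\beta=\max\{\log^{10}n,\ (M/n)^{1/4}\},\qquad \nu=M/\beta^4=\min\{n,\ M/\log^{40}n\}.
\]
We call a multigraph \emph{small} if it has at most $2\nu$ vertices and at most $M$ edges, and its identifiers have $O(\log n)$ bits. The symbol $n$ always refers to the original input.

\begin{lemma}\label{lem:reduce}
In $O(\log\log_{M/n}n)$ rounds we can deterministically compute a set $F_0\subseteq E$ and the multigraph $G^*$ obtained by contracting $F_0$ and deleting isolated vertices, such that:
\begin{enumerate}
\item[(i)] $G^*$ has at most $\nu$ vertices;
\item[(ii)] the threshold diameter of $G^*$ is at most $\dthr$;
\item[(iii)] adding $F_0$ to any minimum spanning forest of $G^*$ gives a minimum spanning forest of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M/n\ge\log^{40}n$, take $F_0=\emptyset$. Otherwise $\log\log_{M/n}n=\Omega(\log\log n)$. It then suffices to give an $O(1)$-round step that removes a quarter of the non-isolated vertices and preserves (ii) and (iii).

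Each non-isolated vertex $x$ picks a lightest incident edge $xq(x)$. View identifiers as vectors over $\mathbb F_2$, and give $x$ the bit $\langle a,x\rangle+a_0$ for a random seed $(a,a_0)$. Let $X$ consist of the vertices $x$ such that $x$ has bit $1$ and $q(x)$ has bit $0$. The bits are pairwise independent, so in expectation $X$ contains a quarter of the non-isolated vertices.

As in \cite{CC23}, we find a seed at least this good by fixing $\lfloor(\delta/2)\log n\rfloor$ seed bits at a time. For each value of these bits, every machine computes the conditional expectation of its contribution to $|X|$. The results are summed along a tree of arity $n^{\delta/2}$, and the best value is kept. This takes $O(1)$ rounds in all. We then contract each $x\in X$ into $q(x)\notin X$.

Imagine doing these contractions one by one. Each contracted edge is then a lightest edge at the vertex $x$, so the cut rule gives (iii). For (ii), fix $\tau$. If the edge picked by $x\in X$ is heavier than $\tau$, then $x$ is isolated at threshold $\tau$. Hence the new threshold graph arises from the old one by contracting edges and deleting isolated vertices. Neither operation increases the diameter of a component.
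\end{proof}

\subsection{Hitting Sets}

\begin{lemma}\label{lem:hit}
Let $U$ be a set of $s$ vertices with $O(\log n)$-bit identifiers. Suppose we are given at most $s$ subsets of $U$, each of size $b\ge2$. In $O(1)$ rounds and $O(sb^4)$ global memory we can deterministically find a set $Z\subseteq U$ of size $O(s\log n/\sqrt b)$ that meets all the subsets. Several instances can be solved simultaneously, with their memory bounds added.
\end{lemma}
\begin{proof}
Let identifiers have $\lambda$ bits, let $q\in[b,2b]$ be a prime, and put $k=\lceil\sqrt b\rceil$ and $\rho=k/q$. Then $1/(2\sqrt b)\le\rho\le2/\sqrt b$. Let $P_x$ be the polynomial over $\mathbb F_q$ whose coefficients are the bits of $x$. For a uniform seed $(\alpha,a,c)\in\mathbb F_q^3$, select $x$ if $aP_x(\alpha)+c\in\{0,\dots,k-1\}$.

Each vertex is selected with probability $\rho$. For $x\ne y$ we have $P_x(\alpha)=P_y(\alpha)$ with probability at most $\lambda/q$, and for any other $\alpha$ the two selections are independent. So both are selected with probability at most $\rho^2+\rho\lambda/q$. The number of selected vertices in a given subset therefore has mean $b\rho$ and variance at most $b\rho(1+\lambda)$. By Chebyshev's inequality, the subset is missed with probability at most $2(1+\lambda)/\sqrt b$.

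Let $Z$ consist of the selected vertices and one vertex from each missed subset. The expected number of selected vertices plus missed subsets is at most $(2\lambda+4)s/\sqrt b$. We evaluate this number for all $q^3\le8b^3$ seeds, on separate copies of the instance, and take the best seed.
\end{proof}

\section{Connectivity at All Thresholds}\label{sec:thr}

Define the \emph{budgets} $b_0=\lceil\beta\rceil$ and $b_{i+1}=\lceil b_i^{33/32}\rceil$, and let $L$ be the least index with $b_L\ge2n$. Since $b_i\ge(M/n)^{(33/32)^i/4}$, we have $1\le L=O(\log\log_{M/n}n)$. In this section we prove the following theorem.

\begin{theorem}[Threshold Connectivity]\label{thm:thr}
Let $H$ be a small weighted multigraph, let $2\le D\le n^2$, and let $O(M)$ queries $(v,\tau)$ be given. In $O(\log D+L)$ rounds and $O(M)$ global memory we can deterministically compute, for each query, a vertex $\lab(v,\tau)$ in the component of $v$ in $H_{\le\tau}$. If the threshold diameter of $H$ is at most $D$, then $\lab(v,\tau)$ depends only on $\tau$ and on this component.
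\end{theorem}

\subsection{One Iteration}

We maintain a weighted multigraph on a fixed vertex set, and a \emph{level} $\ell(v)$ for each vertex. All levels are initially $0$. An \emph{upper neighbor} of $v$ is a neighbor $u$ with $\ell(u)\ge\ell(v)$. We write $w(v,u)$ for the least weight of an edge between $v$ and $u$. Algorithm~\ref{alg:iter} transforms $(H,\ell)$ into $(H',\ell')$.

\begin{algorithm}[ht]
\caption{$\mathsf{Iterate}(H,\ell)$}\label{alg:iter}
\begin{enumerate}
\item \textbf{Lists.} Each vertex $v$ orders its upper neighbors $u$ by increasing $w(v,u)$, breaking ties by decreasing level and then by identifier. Let $\lst(v)$ consist of the first $b_{\ell(v)}$ of them, or all of them if there are fewer. Call $v$ \emph{saturated} if $\lst(v)$ has $b_{\ell(v)}$ members and all have level $\ell(v)$.
\item \textbf{Promotion.} For each $i$ such that some vertex of level $i$ is saturated, use Lemma~\ref{lem:hit} to find a set $Z_i$ of level-$i$ vertices that meets the list of every saturated vertex of level $i$. Put $\ell'=\ell+1$ on these sets and $\ell'=\ell$ elsewhere.
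\item \textbf{Parents.} Let $p(v)$ be the first $u\in\lst(v)$ with $\ell'(u)>\ell(v)$, and put $t(v)=w(v,p(v))$. If there is no such $u$, then $v$ has no parent and $t(v)=\infty$. For every $\tau$, define $f_\tau(v)=p(v)$ if $t(v)\le\tau$, and $f_\tau(v)=v$ otherwise.
\item \textbf{Relinking.} For each edge $uv$ of $H$, of weight $a$, put into $H'$ an edge $f_a(u)f_a(v)$ of weight $a$.
\item \textbf{Expansion.} For each $v$, let $B(v)$ consist of the following pairs:
\begin{itemize}
\item $(v,-\infty)$;
\item $(u,w(v,u))$ for each $u\in\lst(v)$;
\item $(p(u),\max\{w(v,u),t(u)\})$ for each $u\in\lst(v)$ that has a parent.
\end{itemize}
For every two pairs $(x,a),(y,a')\in B(v)$ with $x\ne y$, put into $H'$ an edge $xy$ of weight $\max\{a,a'\}$.
\end{enumerate}
\end{algorithm}

A small graph has at most $2n$ vertices, so no vertex of level $L$ is saturated, and levels never exceed $L$. We say that $v$ is \emph{moving} at $\tau$ if $t(v)\le\tau$, and \emph{stalled} at $\tau$ otherwise.

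\begin{lemma}\label{lem:basic}
For every $\tau$ and every vertex $v$:
\begin{enumerate}
\item[(a)] If $v$ is stalled at $\tau$, then it has fewer than $b_{\ell(v)}$ upper neighbors in $H_{\le\tau}$. All of them belong to $\lst(v)$ and have level $\ell(v)$.
\item[(b)] For each $u\in\lst(v)$, the graph $H'$ has an edge $vu$ of weight $w(v,u)$. In particular, if $v$ is moving at $\tau$, then $vp(v)$ is an edge of $H'_{\le\tau}$.
\item[(c)] The ends of each edge of $H'_{\le\tau}$ are at distance at most $4$ in $H_{\le\tau}$, and these two graphs have the same components.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A list with $b_{\ell(v)}$ members contains a vertex $u$ with $\ell'(u)>\ell(v)$: either it already contains a vertex of higher level, or $v$ is saturated and one of its members is promoted. So if $v$ had $b_{\ell(v)}$ upper neighbors in $H_{\le\tau}$, it would be moving. Hence it has fewer, and they all belong to $\lst(v)$. If one of them had a higher level, then again $v$ would be moving.

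(b) This edge is added by the expansion of $v$.

(c) For a relinked edge of weight $a$, the walk $f_a(u),u,v,f_a(v)$ lies in $H_{\le a}$. For $(x,a)\in B(v)$, either $x=v$ or $x$ is within distance $2$ of $v$ in $H_{\le a}$. This proves the first claim. Conversely, if $uv$ is an edge of $H$ of weight $a$, then by (b) the walk $u,f_a(u),f_a(v),v$ lies in $H'_{\le a}$.
\end{proof}

\subsection{Shortening Paths}\label{sec:short}

Define the \emph{cost} of an edge $uv$ of $H$ to be $8^{-\ell(u)}+8^{-\ell(v)}$. Let $d_\tau(x,y)$ be the least total cost of a walk from $x$ to $y$ in $H_{\le\tau}$. Define $d'_\tau$ in the same way from $H'$ and $\ell'$.

\begin{lemma}\label{lem:short}
If $x$ and $y$ are connected in $H_{\le\tau}$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $d'_\tau(f_\tau(x),f_\tau(y))\le\frac89\,d_\tau(x,y)$;
\item[(ii)] $x$ and $y$ are adjacent in $H_{\le\tau}$, and both are stalled at $\tau$.
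\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $x\ne y$ and that (ii) fails. Let $P$ be a cheapest path from $x$ to $y$ in $H_{\le\tau}$. Below, ``moving'' and ``stalled'' refer to the threshold $\tau$. A \emph{run} is a maximal subpath of $P$ that has at least one edge and only stalled vertices. We cut $P$ into its runs and its remaining edges. We replace each piece, with ends $u$ and $v$, by a walk from $f_\tau(u)$ to $f_\tau(v)$ in $H'_{\le\tau}$.

\emph{Case 1: an edge $uv$ of weight $a\le\tau$ with $i=\ell(u)<\ell(v)$.}
By Lemma~\ref{lem:basic}(a), $u$ is moving at $a$, so $f_a(u)=f_\tau(u)=p(u)$. We use the relinked edge $p(u)f_a(v)$. If $f_a(v)\ne f_\tau(v)$, then $f_a(v)=v$ and $f_\tau(v)=p(v)$, and we append the edge $vp(v)$. Every vertex of this walk has new level at least $i+1$. Its cost is thus at most $4\cdot8^{-i-1}$, which is at most half the cost of $uv$.

\emph{Case 2: an edge $uv$ of weight $a\le\tau$ with $\ell(u)=\ell(v)=i$ and at least one moving end.}
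We claim that $f_\tau(u)$ and $f_\tau(v)$ are equal or adjacent in $H'_{\le\tau}$. If $t(u),t(v)\le a$, the relinked edge shows this. Otherwise, say $t(u)>a$. Then $v\in\lst(u)$, by Lemma~\ref{lem:basic}(a) at threshold $a$. Since $p(u)$, if it exists, also belongs to $\lst(u)$, both $f_\tau(u)$ and $f_\tau(v)$ occur in $B(u)$ with values at most $\tau$. The expansion of $u$ then proves the claim. One of the two images has new level at least $i+1$. So the new cost is at most $8^{-i}+8^{-i-1}$, which is $\frac9{16}$ of the cost of $uv$.

\emph{Case 3: a run with $k$ edges.}
By Lemma~\ref{lem:basic}(a), all its vertices have the same level, and each has its neighbors on the run in its list. So each edge of the run is present in $H'_{\le\tau}$. Moreover, any two consecutive edges can be replaced by one, which is added by the expansion of their common vertex. We obtain a walk with $\lceil k/2\rceil$ edges. Levels do not decrease, so for $k\ge2$ its cost is at most $\frac23$ of the cost of the run. For $k=1$ the cost does not increase.

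Let $\Phi_1$ be the total cost of the runs with one edge, and let $\Phi_2$ be the cost of the rest of $P$. The new walk costs at most $\Phi_1+\frac23\Phi_2$.

It remains to bound $\Phi_1$. Let $e$ be a run with one edge, at level $i$. Since (ii) fails, $P$ has another edge $e'$ that shares a vertex with $e$. The cost of $e'$ is at least $8^{-i}$, which is half the cost of $e$. By the maximality of the run, the other end of $e'$ is moving. So $e'$ lies in no run, and it is adjacent to no other run. Hence $\Phi_1\le2\Phi_2$, which gives $\Phi_1+\frac23\Phi_2\le\frac89(\Phi_1+\Phi_2)$.
\end{proof}

We also need a form of this lemma in which the ends of the path stay fixed.

\begin{corollary}\label{cor:fixed}
If $x$ and $y$ are connected in $H_{\le\tau}$ and $\ell(x),\ell(y)\ge j$, then $d'_\tau(x,y)\le\frac89\,d_\tau(x,y)+4\cdot8^{-j}$.
\end{corollary}
\begin{proof}
In case (i) of Lemma~\ref{lem:short}, extend the walk by the edges $xp(x)$ and $p(y)y$ where necessary. Each costs at most $2\cdot8^{-j}$. In case (ii) we have $y\in\lst(x)$, so $xy$ is an edge of $H'_{\le\tau}$, of cost at most $2\cdot8^{-j}$.
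\end{proof}

\subsection{The Levels Settle}\label{sec:settle}

Let $H_0$ be the input of Theorem~\ref{thm:thr}, and let iteration $r\ge0$ transform $(H_r,\ell_r)$ into $(H_{r+1},\ell_{r+1})$. A subscript $r$ on any other symbol refers to iteration $r$. For the analysis we let the iterations continue indefinitely. By Lemma~\ref{lem:basic}(c), the components of $(H_r)_{\le\tau}$ do not depend on $r$, and we call them the \emph{$\tau$-components}. Put $V_r^i=\{v:\ell_r(v)\ge i\}$.

Iterating Corollary~\ref{cor:fixed} shows that for $x,y\in V_r^j$ in the same $\tau$-component,
\begin{equation}\label{eq:decay}
d_{r+s,\tau}(x,y)\le(8/9)^s\,d_{r,\tau}(x,y)+36\cdot8^{-j}\qquad\text{for all }s\ge0.
\end{equation}
We will use the inequalities $(8/9)^6<1/2$ and $(8/9)^{40}<1/80$.

\begin{definition}[Settled Level]
Level $i$ is \emph{settled at time $\sigma$} if the following hold for all $r\ge\sigma$:
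\begin{enumerate}
\item[(S1)] $V_r^i=V_\sigma^i$;
\item[(S2)] $d_{r,\tau}(x,y)\le40\cdot8^{-i}$ for all $\tau$ and all $x,y\in V_r^i$ in the same $\tau$-component.
\end{enumerate}
\end{definition}

Soon after a level has settled, a stalled vertex on that level sees every vertex of its component on the same level, and there is none above it.

\begin{lemma}\label{lem:top}
Let level $i$ be settled at time $\sigma$, and let $r\ge\sigma+40$. Suppose that $\ell_r(v)=i$ and that $v$ is stalled at $\tau$ in iteration $r$. Then every other vertex $u\in V_r^i$ of the $\tau$-component of $v$ satisfies $\ell_r(u)=i$, $u\in\lst_r(v)$ and $w_r(v,u)\le\tau$.
\end{lemma}
\begin{proof}
By (S1), $v$ has level $i$ at all times from $\sigma$ to $r$. Suppose that $v$ is moving at $\tau$ in an iteration $s$ with $\sigma\le s<r$. Then $p_s(v)$ is a neighbor of $v$ in $(H_{s+1})_{\le\tau}$ whose level exceeds $i$, so $v$ is also moving in iteration $s+1$. Repeating this contradicts the hypothesis. Hence $v$ is stalled at $\tau$ in all iterations from $\sigma$ to $r$.

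By (S1), $u\in V_\sigma^i$. Put $u_\sigma=u$ and $u_{s+1}=f_{s,\tau}(u_s)$. The level $\ell_s(u_s)$ starts at $i$ or above, never decreases, and increases whenever $u_{s+1}\ne u_s$. Therefore
\begin{equation}\label{eq:unmoved}
\ell_s(u_s)=i\quad\text{implies}\quad u_s=u.
\end{equation}

Apply Lemma~\ref{lem:short} to the pair $v,u_s$ for $s=\sigma,\dots,\sigma+39$. If case (i) holds each time, then (S2) gives
\[
d_{\sigma+40,\tau}(v,u_{\sigma+40})\le(8/9)^{40}\cdot40\cdot8^{-i}<8^{-i}.
\]
Every edge at $v$ costs more than $8^{-i}$, so $u_{\sigma+40}=v$. Then \eqref{eq:unmoved} gives $u=v$, a contradiction.

So case (ii) holds for some $s<\sigma+40$. Then $u_s$ is an upper neighbor of $v$ in $(H_s)_{\le\tau}$. By Lemma~\ref{lem:basic}(a) it has level $i$ and belongs to $\lst_s(v)$, and by \eqref{eq:unmoved} it equals $u$. By Lemma~\ref{lem:basic}(b), $u$ is still an upper neighbor of $v$ in $(H_{s+1})_{\le\tau}$. Since $v$ remains stalled, parts (a) and (b) apply again in each iteration up to $r$.
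\end{proof}

\begin{lemma}\label{lem:next}
If level $i$ is settled at time $\sigma$, then no vertex of level $i$ is saturated in any iteration $r\ge\sigma+41$, and level $i+1$ is settled at time $\sigma+81$.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ of level $i$ is saturated in iteration $r\ge\sigma+41$. Let $\tau$ be the weight with which the last member of $\lst_r(v)$ is attached to $v$. Ties in the list favor higher levels, so $v$ has no neighbor of level above $i$ in $(H_r)_{\le\tau}$.

By (S1), $\ell_{r-1}(v)=i$. Thus $v$ was stalled at $\tau$ in iteration $r-1$, since otherwise $p_{r-1}(v)$ would be such a neighbor. The $b_i$ members of $\lst_r(v)$ lie in $V_r^i=V_{r-1}^i$ and in the $\tau$-component of $v$. By Lemma~\ref{lem:top}, they were all upper neighbors of $v$ in $(H_{r-1})_{\le\tau}$. This contradicts Lemma~\ref{lem:basic}(a).

It follows that no vertex is promoted from level $i$ in iteration $\sigma+41$ or later, so $V_r^{i+1}$ is the same set for all $r\ge\sigma+41$. Let $x,y$ be two of its vertices in the same $\tau$-component. For $s\ge40$, condition (S2) for level $i$ and \eqref{eq:decay} with $j=i+1$ give
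\[
d_{\sigma+41+s,\tau}(x,y)\le\tfrac1{80}\cdot40\cdot8^{-i}+36\cdot8^{-i-1}=40\cdot8^{-i-1}.\qedhere
\]
\end{proof}

Put $R=\lceil6\log D\rceil+81L+40$. The state in iteration $R$ is very simple.

\begin{corollary}\label{cor:final}
Suppose that $H_0$ has threshold diameter at most $D$. Then in iteration $R$:
\begin{enumerate}
\item[(a)] every vertex $v$ with a parent satisfies $\ell_R(p_R(v))>\ell_R(v)$;
\item[(b)] if $v$ is stalled at $\tau$, then $\{v\}\cup\{u\in\lst_R(v):w_R(v,u)\le\tau\}$ is exactly the set of vertices of maximum level in the $\tau$-component of $v$.
\end{enumerate}
\end{corollary}
\begin{proof}
Any two vertices of a $\tau$-component satisfy $d_{0,\tau}\le2D$. By \eqref{eq:decay}, level $0$ is settled at time $\lceil6\log D\rceil$. By Lemma~\ref{lem:next}, level $i$ is settled at time $\lceil6\log D\rceil+81i$, and no vertex is saturated in iteration $R$. So $\ell_{R+1}=\ell_R$, which gives (a). Part (b) follows from Lemma~\ref{lem:top}.
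\end{proof}

\subsection{The Rest of the Algorithm}

We now bound the resources. This bound does not depend on whether $D$ is a correct estimate.

\begin{lemma}\label{lem:memory}
Iterations $0,\dots,R$ can be performed in $O(R)$ rounds with $O(M)$ global memory. Together, their expansion steps create $O(M/\log^{19}n)$ edges.
\end{lemma}
\begin{proof}
Let $n_i$ be the number of vertices that reach level $i$ in these iterations. We have $R=O(\log n)$ and $b_i\ge\log^{10}n$, so Lemma~\ref{lem:hit} gives
\[
n_{i+1}=O\bigl(n_i\log^2n/\sqrt{b_i}\bigr),\qquad\text{and hence}\qquad n_{i+1}\le n_ib_i^{-1/4}.
\]
Also $b_{i+1}^4\le16b_i^{4+1/8}$. Therefore $n_{i+1}b_{i+1}^4\le16b_i^{-1/8}\,n_ib_i^4\le\frac12n_ib_i^4$. Since $n_0b_0^4\le2\nu\cdot16\beta^4=32M$, we conclude that
\[
\sum_in_ib_i^4=O(M).
\]
This bounds the memory used by the promotion step.

A vertex $v$ of level $i$ has $|B(v)|\le2b_i+1$, so its expansion creates at most $3b_i^2$ edges. One iteration thus creates at most $\sum_i3n_ib_i^2=O(M/b_0^2)=O(M/\log^{20}n)$ edges. Relinking does not increase the number of edges, so every $H_r$ has $O(M)$ edges. Each step of Algorithm~\ref{alg:iter} consists of a constant number of sorts, lookups and pairings on $O(M)$ records.
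\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thr}]
Perform iterations $0,\dots,R$. For each query $(v,\tau)$, apply $f_{R,\tau}$ to $v$ a total of $L$ times, and let $x$ be the result. This takes $O(L)$ rounds. Let $\lab(v,\tau)$ be the vertex of least identifier in
\[
\{x\}\cup\{u\in\lst_R(x):w_R(x,u)\le\tau\}.
\]
To find it in $O(1)$ rounds, compute the prefix minima of each list, and sort the queries $(x,\tau)$ together with the list entries.

The label always lies in the $\tau$-component of $v$. Now suppose that the threshold diameter is at most $D$. By Corollary~\ref{cor:final}(a), each application of $f_{R,\tau}$ to a moving vertex raises the level, so $x$ is stalled. By Corollary~\ref{cor:final}(b), the label is the vertex of least identifier among those of maximum level in the component.
\end{proof}

\section{Spanning Forest}\label{sec:sf}

The edges of $H_R$ are not edges of the input, so Theorem~\ref{thm:thr} does not by itself produce a spanning forest. In this section we recover one.

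\begin{theorem}[Spanning Forest Algorithm]\label{thm:sf}
Let $K$ be a small multigraph and let $2\le D\le n^2$. There is a deterministic algorithm, using $O(\log D+L)$ rounds and $O(M)$ global memory, that either returns a spanning forest of $K$ or reports failure. It does not fail if every component of $K$ has diameter at most $D$.
\end{theorem}

Rather than translating a forest from one graph to the previous one, we translate a certificate for it.

\begin{definition}[Height Function]
A map $h$ from the vertices of a graph to the nonnegative integers is a \emph{height function} if each component has exactly one vertex with $h=0$, and every other vertex has a neighbor with a smaller value of $h$.
\end{definition}

Given a height function, let each vertex of positive height choose one edge to a neighbor of smaller height. The chosen edges form a spanning forest.

\begin{lemma}\label{lem:height}
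Let $H$ and $H'$ have the same vertices and the same components, and let the ends of each edge of $H'$ be at distance at most $4$ in $H$. If $h'$ is a height function for $H'$, then
\[
h(v)=\min\{5h'(u)+\dist_H(u,v)\ :\ \dist_H(u,v)\le4\}
\]
is a height function for $H$, and $h\le5h'$.
\end{lemma}
\begin{proof}
Taking $u=v$ gives $h\le5h'$. Clearly $h(v)=0$ if and only if $h'(v)=0$. Suppose that $h'(v)>0$. Then $v$ has a neighbor in $H'$ of smaller height, so $h(v)\le5(h'(v)-1)+4<5h'(v)$. Hence the minimum is attained at some $u\ne v$. The vertex that follows $v$ on a shortest path to $u$ in $H$ has height at most $h(v)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Give all edges weight $1$, and run the algorithm of Theorem~\ref{thm:thr} from $H_0=K$, with the queries $(v,1)$ for all $v$. All edges created also have weight $1$. Suppose first that the components of $K$ have diameter at most $D$.

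Put $h_R(v)=0$ if $\lab(v,1)=v$, and $h_R(v)=L+1-\ell_R(v)$ otherwise. This is a height function for $H_R$. Indeed, by Corollary~\ref{cor:final}, a moving vertex has a parent of higher level, and a stalled vertex equals or is adjacent to the label of its component.

By Lemma~\ref{lem:basic}(c), we may apply Lemma~\ref{lem:height} to obtain height functions $h_{R-1},\dots,h_0$ for $H_{R-1},\dots,H_0$ in turn. Each application consists of four Bellman--Ford steps. All heights are at most $5^R(L+1)$, so they fit in $O(1)$ words. From $h_0$ we read off a spanning forest of $K$.

We need the graphs $H_r$ in reverse order, and we cannot afford to store them all. For each $r$, we store instead the map $g_r=f_{r-1,1}\circ\dots\circ f_{0,1}$ and the set $A_r$ of those edges of $H_r$ that originate from an expansion step. By Lemma~\ref{lem:memory}, this takes $O(R(\nu+M/\log^{19}n))=O(M)$ words in total. The graph $H_r$ consists of $A_r$ and the edges $g_r(u)g_r(v)$ for $uv\in E(K)$, without loops. It can therefore be rebuilt in $O(1)$ rounds.

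For an arbitrary $K$ we perform the same computation, and then check two conditions: the two ends of each edge of $K$ have the same label, and each vertex with $h_0>0$ has a neighbor of smaller height. We report failure if either is violated. Labels lie in the correct components, and $h_0(v)=0$ exactly when $\lab(v,1)=v$. So if both conditions hold, then $h_0$ is a height function and the output is correct.
\end{proof}

\section{Minimum Spanning Tree}

We can now prove our main result.

\begin{theorem}[MST Algorithm]\label{thm:mst}
A minimum spanning forest of $G$ can be computed deterministically in $O(\log\dthr+\log\log_{M/n}n)$ rounds, with local memory $O(n^\delta)$ and global memory $O(M)$. In particular, $O(\log\dmst+\log\log n)$ rounds suffice with global memory $O(m+n)$. The algorithm is not given $\dthr$ or $\dmst$.
\end{theorem}

Once the threshold components are known, the different weights can be handled independently. Algorithm~\ref{alg:mst} collects all of them into one spanning forest instance, and squares its estimate of the diameter until the result passes a counting test. We identify each edge of $K$ and of $G^*$ with the edge of $G$ that it comes from.

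\begin{algorithm}[ht]
\caption{$\mathsf{MinimumSpanningForest}(G)$}\label{alg:mst}
\begin{enumerate}
\item Compute $F_0$ and $G^*$ by Lemma~\ref{lem:reduce}.
\item For $D=2^L,2^{2L},2^{4L},\dots$, make the following attempt.
\begin{enumerate}
\item Apply Theorem~\ref{thm:thr} to $G^*$, with the queries $(u,\tau-1)$ and $(v,\tau-1)$ for each edge $uv$, where $\tau$ is its weight.
\item Build a multigraph $K$ as follows. Each edge $uv$ of $G^*$, of weight $\tau$, whose two labels differ gives an edge between the vertices $(\lab(u,\tau-1),\tau)$ and $(\lab(v,\tau-1),\tau)$. The graph $K$ has no other vertices. Abandon the attempt if $K$ has more than $2\nu$ vertices.
\item Use Theorem~\ref{thm:sf} to compute spanning forests $F$ of $K$ and $F'$ of $G^*$. If neither call fails and $|F|=|F'|$, return $F_0\cup F$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:sound}
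Any set returned by Algorithm~\ref{alg:mst} is a minimum spanning forest of $G$.
\end{lemma}
\begin{proof}
View $F$ as a spanning subgraph of $G^*$. We show by induction on $\tau$ that $F_{\le\tau}$ and $G^*_{\le\tau}$ have the same components. Let $uv$ be an edge of weight $\tau$. The pairs $(\lab(u,\tau-1),\tau)$ and $(\lab(v,\tau-1),\tau)$ are either equal or joined in $K$ by a path of edges of $F$, all of weight $\tau$. Two vertices with the same label at threshold $\tau-1$ are connected in $G^*_{\le\tau-1}$, and hence in $F_{\le\tau-1}$. So $u$ and $v$ are connected in $F_{\le\tau}$.

In particular, $F$ has the same components as $G^*$. Since $|F|=|F'|$, it is a spanning forest of $G^*$, and it is minimum by \eqref{eq:kruskal}. Now apply Lemma~\ref{lem:reduce}(iii).
\end{proof}

\begin{lemma}\label{lem:complete}
An attempt with $D\ge\dthr$ succeeds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduce}(ii) and Theorem~\ref{thm:thr}, the labels identify the threshold components of $G^*$ exactly. So the part of $K$ with second coordinate $\tau$ is obtained from $G^*_{\le\tau}$ by contracting every component of $G^*_{\le\tau-1}$ and deleting isolated vertices. Its components have diameter at most $\dthr$.

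Let $c(\tau)$ be the number of components of $G^*_{\le\tau}$. A spanning forest of this part of $K$ has $c(\tau-1)-c(\tau)$ edges. Summing over $\tau$, we see that a spanning forest of $K$ has as many edges as a spanning forest of $G^*$, and hence at most $\nu$. Since $K$ has no isolated vertices, it has at most $2\nu$ vertices. The components of $G^*$ also have diameter at most $\dthr$. Thus neither call to Theorem~\ref{thm:sf} fails, and $|F|=|F'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Correctness is Lemma~\ref{lem:sound}. By Lemma~\ref{lem:complete}, the last attempt has $\log D\le\max\{L,2\log\dthr\}$, so all attempts have $D\le n^2$. An attempt takes $O(\log D+L)=O(\log D)$ rounds and $O(M)$ global memory, and $\log D$ doubles from one attempt to the next. Including Lemma~\ref{lem:reduce}, the total is $O(\log\dthr+\log\log_{M/n}n)$ rounds. The second statement follows from Observation~\ref{obs:thr} with $M=m+2n$.
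\end{proof}

\subsection{Very Small Diameter, Verification and Sensitivity}\label{sec:more}

When the weights are distinct and $\dmst=o(\log\log n)$, a variant of Bor\r{u}vka's algorithm is faster.

\begin{proposition}
If the weights are distinct, the minimum spanning forest can be computed deterministically in $O(\dmst)$ rounds with global memory $O(m+n)$.
\end{proposition}
\begin{proof}
Let $T$ be the minimum spanning forest. Each non-isolated vertex picks its lightest edge, and the picked edges form a subforest $Q$ of $T$. Contract every edge of $Q$ that has an end of degree $1$ in $Q$. These edges form vertex-disjoint stars, so this takes $O(1)$ rounds.

Every leaf of $T$ has degree $1$ in $Q$, so its edge is contracted. Hence each tree of $T$ either becomes a single vertex or loses at least $2$ from its diameter. The contracted forest is the minimum spanning forest of the contracted graph, so after $\lceil\dmst/2\rceil$ repetitions no edges remain.
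\end{proof}

Finally, we return to the problems studied in \cite{CCMM24}. The \emph{sensitivity} of an edge is the amount by which its weight must change before it leaves or enters a minimum spanning tree.

\begin{corollary}
The following can be done deterministically with global memory $O(m+n)$.
\begin{enumerate}
\item[(i)] Given a tree $T\subseteq E$ of diameter $D_T$, decide whether it is an MST of $G$, in $O(\min\{\log D_T,\ \log\dthr+\log\log n\})$ rounds.
\item[(ii)] Given only a connected graph with distinct weights, compute its MST and the sensitivities of all edges, in $O(\log\dmst+\log\log n)$ rounds.
\end{enumerate}
\end{corollary}
\begin{proof}
Sections 3 and 4 of \cite{CCMM24} solve verification and sensitivity for a given tree in $O(\log D_T)$ rounds with linear global memory. As noted there, the only randomized step is the computation of the DFS intervals of the rooted tree.

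This step can be made deterministic with the tools of Gupta et al.\ \cite{GLM23}, who compute all subtree sizes deterministically in $O(\log D_T)$ rounds and linear memory. Order siblings by identifier, and give each non-root vertex an offset equal to $1$ plus the subtree sizes of its earlier siblings. The DFS number of $v$ is the sum of the offsets on its path to the root, and pointer jumping finds it in $O(\log D_T)$ rounds. The DFS number and subtree size of $v$ determine its interval.

For (i), run the resulting verification algorithm in parallel with the following test, and stop when either finishes. The test checks that $T$ has $n-1$ edges and the same weight as the output of Theorem~\ref{thm:mst}. For (ii), give the output of Theorem~\ref{thm:mst}, which has diameter $\dmst$, to the sensitivity algorithm.
\end{proof}

The lower bound for verification in \cite{CCMM24} concerns edge sets that are not promised to be trees, so it does not conflict with (i).

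\section{Lower Bound for MST}

A conditional $\Omega(\log\dmst)$ lower bound is known \cite{CC23}, and the proof in the appendix of \cite{CCMM24} uses instances with $\dmst=\Theta(n)$. To show that Theorem~\ref{thm:mst} is tight for much smaller diameters too, we adapt the cycle-shrinking reduction of \cite{BDELM19}.

\begin{conjecture}[1-vs-2-Cycle Conjecture]\label{conj}
For every constant $\delta\in(0,1)$, no algorithm with local memory $O(N^\delta)$ and polynomial global memory distinguishes an $N$-cycle from two disjoint $N/2$-cycles, with high probability, in $o(\log N)$ rounds.
\end{conjecture}

\begin{theorem}[MST Lower Bound]\label{thm:lb}
Let $D=D(n)$ satisfy $\log^2n\le D\le n$. If Conjecture~\ref{conj} holds, then no algorithm with local memory $O(n^\delta)$ and polynomial global memory finds, with high probability and in $o(\log D)$ rounds, the MST of every connected $n$-vertex graph with distinct weights and $\dmst\le D$.
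\end{theorem}
\begin{proof}
Suppose that such an algorithm exists. Consider vertex-disjoint paths with fewer than $n$ vertices in total, each with between $1$ and $D/2-1$ edges. We first show that each end of a path can learn the identifier of the other end in $o(\log D)$ rounds.

Join a new vertex $z$ to all ends by edges heavier than the path edges, and attach leaves to $z$ until there are $n$ vertices. The MST contains all path edges and, for each path, the lighter of its two edges to $z$. Its diameter is at most $D$. For each bit position $j$ we make two runs, and all runs are done in parallel. In the first, the edges from $z$ to the ends are ordered by bit $j$ of the end and then by its identifier. In the second, the complement of bit $j$ is used instead. The edge of an end is chosen in exactly one of the two runs if and only if the two ends of its path differ in bit $j$. This reveals the identifier.

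Now take an instance of the cycle problem with $N$ vertices. Put $n=2N+1$, $D'=\min\{D,N^{\delta/2}\}$ and $\rho=20\ln N/D'$. Then $\rho\ge N^{-\delta/2}$ and $\log(1/\rho)=\Omega(\log D)$. In one phase, we mark each vertex independently with probability $\rho$, and cut the cycles by splitting each marked vertex in two. With high probability, each resulting path has at most $D'/4+2\le D/2-1$ edges. We then replace each path by a single edge between its marked ends.

Let $k$ be the least integer with $\rho^kN\le N^\delta$. Then $k=O(\log N/\log D)$ and $\rho^kN\ge N^{\delta/2}$. By the Chernoff bound, with high probability every cycle keeps at least three vertices through $k$ phases, and $O(N^\delta)$ vertices remain at the end. One machine then counts the cycles. The total is $k\cdot o(\log D)=o(\log N)$ rounds, contradicting Conjecture~\ref{conj}.
\end{proof}

\end{document}
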